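\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Problem}{Problem}
\newtheorem{Remark}{Remark}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\rS}{r_{\rm STam}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Sarea}{Sarea}
\DeclareMathOperator{\dist}{dist}

\title{The separable Tammes problem for a large number of caps
\footnote{Mathematics Subject Classification: 52C15, 52C17, 52A55, 28A75.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rS(m,\S^2)$ be the largest radius of $m$ congruent caps on the unit sphere any two of which are separated by a great circle that cuts none of the caps. Bezdek and L\'angi showed that, for large $m$, the density of such an optimal packing lies between $0.157$ and $\frac{\pi}{4}$. We prove that it tends to $\frac{\pi}{4}$, and we find the exponent of the second term: the density is $\frac{\pi}{4}-(\log m)^{-4/5+o(1)}$. In particular, $\rS(m,\S^2)\sim\sqrt{\pi/m}$. The separating circles of our packings come from a construction of Kakeya type, and the matching upper bound rests on an incidence estimate for almost orthogonal zones. Finally, we extend the construction to all dimensions and show that the limiting density in $\S^3$ is $\frac{\pi}{6}$.
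\end{abstract}

\section{Introduction}

How large can $m$ congruent non-overlapping caps on the unit sphere be? This question, the Tammes problem, has been answered exactly for only a few values of $m$. Its asymptotic solution, however, is simple: one cuts the sphere into small, almost flat regions and fills each of them with a piece of the densest planar packing. In this paper we study the version of the problem in which the caps have to be separated by great circles. Here the same argument fails, because a circle that separates two caps in one region continues around the sphere and must avoid the caps of all the other regions.

We write $\S^d$ for the unit sphere of $\E^{d+1}$, and $\Sarea(\cdot)$ for the area on $\S^2$. The closed cap with center $\x$ and angular radius $r$ is $C[\x,r]$, and $Z[\n,r]=\{\x\in\S^2 : |\langle\x,\n\rangle|\le r\}$ is a \emph{zone} with \emph{pole} $\n$. The notation $A\lesssim B$ means $A\le CB$ with a constant $C$, which is absolute unless a dependence is indicated.

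\subsection{On TS-packings of many congruent caps in $\S^2$}

The following notion is due to G. Fejes T\'oth and L. Fejes T\'oth \cite{FeFe} in the plane, and to Bezdek and L\'angi \cite{BL} on the sphere.

\begin{Definition}
Given a packing of caps in $\S^2$, call a great circle \emph{free} if it meets the interior of no cap. The packing is \emph{totally separable}, or a \emph{TS-packing}, if every two of its caps are separated by a free great circle.
\end{Definition}

\begin{Problem}[Separable Tammes problem, \cite{BL}]
Determine the largest radius $\rS(m,\S^2)$ of $m$ congruent caps that form a TS-packing in $\S^2$.
\end{Problem}

Bezdek and L\'angi solved this problem for $m\le8$. For large $m$ they proved \cite[Theorem 2]{BL} that
\begin{equation}\label{eq:old}
\frac{0.793}{\sqrt m}\le \rS(m,\S^2)\le\arccos\frac{1}{\sqrt2\sin\left(\frac{m}{m-2}\frac{\pi}{4}\right)},
\end{equation}
that is, $0.628\le m\,\rS(m,\S^2)^2\le\pi-O(1/m)$. The upper bound was extended to $\lambda$-separable packings in \cite{BL2}, and the subject is surveyed in \cite{BL3}. We are not aware of an improvement of either side of (\ref{eq:old}) for large $m$. Our main result improves both sides, and the new bounds agree up to the exponent of the second term.

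\begin{Theorem}\label{thm:main}\text{}
\begin{itemize}
\item[(i)] For every $\eta>0$ and all $m\ge m_0(\eta)$, we have $m\,\rS(m,\S^2)^2\le\pi-(\log m)^{-4/5-\eta}$.
\item[(ii)] There is a constant $C$ such that $m\,\rS(m,\S^2)^2\ge\pi-C(\log m)^{-4/5}$ for all sufficiently large $m$.
\end{itemize}
\end{Theorem}

The density of a packing of $m$ caps of radius $\rho$ is $m(1-\cos\rho)/2$, so we obtain

\begin{Corollary}
We have $\lim_{m\to\infty}\sqrt m\,\rS(m,\S^2)=\sqrt\pi=1.772\ldots$, and the largest density of a TS-packing of $m$ congruent caps in $\S^2$ is
\[
\frac{\pi}{4}-(\log m)^{-4/5+o(1)}.
\]
\end{Corollary}

The limit $\frac\pi4$ is the largest density of a TS-packing of congruent disks in the plane \cite{FeFe}.

For Part (ii) we use each separating circle only along a short arc, and we hide the remaining arcs of all the circles in one set of small area. That lines can be hidden in this way is the phenomenon behind Nikodym's set \cite{Ni} and Davies' covering theorem \cite{Da}; see \cite{CMT} for a recent account. Our basic move is the sprouting of Perron trees \cite{Pe,Sc}, whose logarithmic efficiency is well known \cite{Ki}. What we need in addition is that the useful parts be non-overlapping pieces of parallel strips of prescribed direction which almost fill a given region, with a sharp bound on their number (Lemma~\ref{lem:strips}). Part (i) combines the dissection argument of \cite{FeFe}, C\'ordoba's $L^2$ argument \cite{Co}, and the high-low method of Guth, Solomon and Wang \cite{GSW} (see also \cite{FR}).

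\begin{Remark}
Informally, the exponent arises as follows. On a region of diameter $s$, two pencils of great circles can be orthogonal up to an error $s^2$, which costs a proportion $s^4$ of the area. Hiding the pencils outside the region, with $\log m$ dyadic scales available, costs a proportion $1/(s\log m)$. The two losses balance at $s^4=(\log m)^{-4/5}$. We do not know whether $\eta$ can be removed from Part (i) at the price of a constant factor.
\end{Remark}

\subsection{On TS-packings of small caps in higher dimensions}

TS-packings in $\S^d$ and $\E^d$ are defined in the same way, with great $(d-1)$-spheres and hyperplanes, respectively. Let $\delta_{\rm sep}(\rho,\S^d)$ be the largest density of a TS-packing of caps of radius $\rho$ in $\S^d$, and let $\kappa_d$ be the volume of the unit ball of $\E^d$.

\begin{Theorem}\label{thm:high}\text{}
\begin{itemize}
\item[(i)] $\liminf_{\rho\to0}\delta_{\rm sep}(\rho,\S^d)\ge\kappa_d/2^d$ for every $d\ge2$.
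\item[(ii)] $\lim_{\rho\to0}\delta_{\rm sep}(\rho,\S^3)=\frac\pi6$.
\end{itemize}
\end{Theorem}

Section~\ref{sec:strips} contains the planar construction. The two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:high}.

\section{Strips with small tails}\label{sec:strips}

In this section we work in the plane with coordinates $(t,y)$. For $R>0$, let $\omega_R$ be the measure $(1+t^2/R^2)^{-3/2}\,dt\,dy$.

\begin{Definition}
A \emph{tile} is a triple $(p,w,I)$, where $p$ and $w$ are affine functions of $t$, and $I$ is a compact interval, the \emph{window}, in whose interior $w>0$. The \emph{lines} of the tile are the graphs of $p+\lambda w$, $0\le\lambda\le1$. The part of their union with $t\in I$ is the \emph{core}, and the rest is the \emph{tail}. The \emph{length} of the tile is $|I|$, and its \emph{width} is $\max_I w$. A tile is a \emph{strip} if $w$ is constant. It is a \emph{triangle} if $w$ vanishes at an endpoint of $I$; the vertical side of the core is then its \emph{base}. A family of tiles is \emph{packed in} a set $Q$ if the cores are non-overlapping subsets of $Q$.
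\end{Definition}

Throughout the section $s>0$ is sufficiently small, $\ell=\log(1/s)$ and $\tau=s^{11/2}$. Our goal is the following statement.

\begin{Lemma}\label{lem:strips}
For every convex polygon $Q\subseteq[-\frac s2,\frac s2]^2$ there is a family of at most $\exp(O(s^{-5}))$ strips packed in $Q$ such that
\begin{itemize}
\item[(a)] the part of $Q$ not covered by the cores has area $O(s^6)$;
\item[(b)] the union of the tails has $\omega_1$-measure $O(s^6)$;
\item[(c)] all cores have diameter $O(s^4)$, and all lines have slope $O(s^4)$.
\end{itemize}
\end{Lemma}

We obtain it by repeated use of the next lemma.

\begin{Lemma}\label{lem:triangle}
Let $\Delta$ be a triangle with window $[0,a]$ whose base lies on $t=0$ and has length $B$. Let $R>0$, and consider one of the following three settings:
\[
\begin{array}{lllll}
{\rm (A)}& a\le sR, & n=s^{-5}, & \theta^*=\pi-\sqrt s, & H=B;\\
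{\rm (B)}& a\le s^{3/4}R, & n=s^{-4.9}, & \theta^*=\pi, & H=\ell B;\\
{\rm (C)}& a\le s^{3/4}R, & n=s^{-4.9}, & \theta^*=\pi/2, & H=\ell B.
\end{array}
\]
Then there is a family of at most $\exp(O(s^{-5}))$ tiles packed in the core of $\Delta$ with the following properties.
\begin{itemize}
\item[(i)] Each window has the form $[0,a']$ with $a'\ge\tau R$, and the sum of the widths is $O(H)$. The tiles are triangles in {\rm (B)} and strips in {\rm (C)}.
\item[(ii)] The uncovered part of the core of $\Delta$ has area $O(HR/n)$.
\item[(iii)] The points of the tails with $t\in\{R\tan\theta: 0<\theta<\theta^*,\ \theta\neq\frac\pi2\}$ form a set of $\omega_R$-measure $O(HR/n)$.
\end{itemize}
\end{Lemma}

Thus (iii) controls the tails outside $-R\tan\sqrt s\le t\le0$ in (A), the whole tails in (B), and the tails in $t>0$ in (C).

\begin{proof}
Substitute $t=R\tan\theta$ and $Y=y\cos\theta$, where $0\le\theta<\pi$. Affine functions become linear combinations of $\cos\theta$ and $\sin\theta$, and $\omega_R$ becomes $R\,d\theta\,dY$. The window of $\Delta$ becomes $[0,\sigma]$ with $\sigma\le a/R$. In this proof areas are measured by $d\theta\,dY$. Since $\omega_R$ is comparable to $dt\,dy$ on the core of $\Delta$, we need the bound $O(H/n)$ in both (ii) and (iii).

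The construction proceeds in rounds, indexed by $\varphi=\sigma-\tau,\sigma-2\tau,\dots$ as long as $\varphi\ge\tau$. The input of round $\varphi$ is a family of triangles with window $[0,\varphi+\tau]$ and base on $\theta=0$. The first input is $\{\Delta\}$.

\emph{Step 1: the parameters of a round.} Put
\[
u_c(\theta)=\cos(\varphi-\theta)+c\sin(\varphi-\theta),\qquad c_0=\cot\tau,\qquad c^*=\cot(\theta^*-\varphi).
\]
Then $u_{c_0}$ vanishes at $\varphi+\tau$ and $u_{c^*}$ vanishes at $\theta^*$. We have $-c_0\le-\cot\varphi\le c^*\le1$, so $u_c>0$ on $(0,\varphi]$ for all $c\ge c^*$. Define
\[
\gamma(c)=\frac{(1+|c|)^{3/2}}{n}+\frac{\tau(1+|c|)^2}{4},\qquad c_{k+1}=\max\{c_k-\gamma(c_k),c^*\},\qquad\delta_k=c_k-c_{k+1},
\]
and let $K$ be the first index with $c_K=c^*$. For $|c|\le c_0$ we have $\gamma(c)\le(1+|c|)/2$. Hence $1+|c|$ and $\gamma(c)$ vary only by bounded factors on each interval $|c-c_k|\le\delta_k$, and $k\lesssim\int_{c_k}^{c_0}dc/\gamma(c)$ for $k<K$. It follows that $K\le C_0n$ with an absolute constant $C_0$, and that $k+1\lesssim1/(\tau c_k)$ if $k<K$ and $c_k\ge1$. Consequently,
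\begin{align}
\sum_{k<K}\frac{\delta_k^2}{(1+|c_k|)^3}&\lesssim\int_{-c_0}^{c_0}\frac{\gamma(c)\,dc}{(1+|c|)^3}\lesssim\frac1n+\tau\ell\lesssim\frac1n,\label{eq:sum1}\\
\sum_{k<K}(k+1)\delta_k&\lesssim\frac{\ell}{\tau}+n(1+|c^*|).\label{eq:sum2}
\end{align}
The two terms in (\ref{eq:sum2}) come from the indices with $c_k\ge1$ and $c_k<1$, respectively.

\emph{Step 2: a round.} An input triangle has $w=hu_{c_0}$ for some $h>0$. We shorten its window to $[0,\varphi]$, which removes from its core a \emph{tip} of area at most $h\tau$. The resulting tile has generation $0$. A tile of generation $k<K$ has $w=2^{-k}hu_{c_k}$. We split it into three tiles with window $[0,\varphi]$, stacked in the order of the terms in the identity
\[
u_{c_k}=\tfrac12u_{c_{k+1}}+\delta_k\sin(\varphi-\theta)+\tfrac12u_{c_{k+1}}.
\]
The two outer tiles are its \emph{children} and have generation $k+1$. The middle one is a triangle, called a \emph{hole}. The $2^K$ tiles of generation $K$ go to the output, and the holes of all input triangles form the input of the next round.

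The output tiles of all rounds are packed in the core of $\Delta$. Their functions $w$ vanish at $\theta^*$, so they are triangles in (B) and strips in (C). The widths of the output tiles of one input triangle add up to $O(h)$. We claim that, summing over all input triangles of all rounds,
\begin{equation}\label{eq:h}
\sum h\lesssim H.
\end{equation}
The base of an input triangle has length $b=hu_{c_0}(0)\ge hc_0\sin\varphi$, and the bases in one round do not overlap. So round $\varphi$ contributes $O(B\tau/\varphi)$, and $\sum h\lesssim\ell B$. In (A), the output tiles of an input triangle meet the line $\theta=0$ in segments of total length $h\sin\sqrt s/\sin(\sqrt s+\varphi)\ge h/2$. These segments do not overlap, even for different rounds, so $\sum h\le2B$. This proves (\ref{eq:h}) and (i).

The uncovered set consists of the tips and of the triangles left after the last round, which are shorter than $2\tau$. Its area is $O(H\tau)$, and (ii) follows since $\tau\le 1/n$.

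\emph{Step 3: the tails.} The \emph{spike} of a tile of generation $k$ is the part of the union of its lines between $\theta=\varphi$ and the next zero of $u_{c_k}$. The spike of generation $0$ is the tip, and (iii) concerns the spikes of generation $K$. Given a tile of generation $k<K$ with lower line $p$, introduce coordinates $(X,V)$ by
\[
X=\cot(\theta-\varphi),\qquad Y=p(\theta)+2^{-k-1}hV\sin(\theta-\varphi).
\]
The area element is $2^{-k-1}h(1+X^2)^{-3/2}dX\,dV$, and $u_c=(X-c)\sin(\theta-\varphi)$. With $\xi=X-c_k$, the spike of the tile is $\{0\le V\le2\xi\}$, and the spikes of its children are
\[
\{0\le V\le\xi+\delta_k\}\qquad\text{and}\qquad\{\xi-\delta_k\le V\le2\xi\}.
\]
They leave the spike of the parent only where $|\xi|\le\delta_k$, and so they add area $O(2^{-k}h\delta_k^2(1+|c_k|)^{-3})$ to it. There are $2^k$ parents of generation $k$. By (\ref{eq:sum1}), the union of the spikes of generation $K$ has area $O(h\tau+h/n)$. Now (\ref{eq:h}) gives (iii).

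\emph{Step 4: the number of tiles.} It remains to discard tiles of small total area so that few tiles are left. Give $\Delta$ \emph{depth} $0$. If an input triangle has depth $d$, give depth $d+k+1$ to the holes cut from its tiles of generation $k$. A triangle of depth $d$ is determined by $d$ successive choices among three pieces. Hence the triangles of depth at most $D$ produce at most $3^{D+1}2^{C_0n}$ output tiles.

Let $\Lambda\ge1$, and give a triangle with base length $b$ and depth $d$ the weight $b\Lambda^{d/(C_0n)}$. The bases of all its holes have total length at most $b$. Those of the holes cut from generation $k$ have total length $h\delta_k\sin\varphi\le b\delta_k\tan\tau$. Since $\Lambda^x\le1+\Lambda x$ for $0\le x\le1$, it follows from (\ref{eq:sum2}) that a round multiplies the total weight of the input by at most $1+O(\Lambda(\ell/n+\tau(1+|c^*|)))$. Thus the input of every round has total weight at most $B\exp(O(\Lambda\kappa))$, where
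\[
\kappa=\sum_\varphi\left(\frac\ell n+\tau(1+|c^*|)\right)
\]
and the sum has at most $\sigma/\tau$ terms.

In (A) we have $|c^*|\le s^{-1/2}$, so $\kappa\lesssim\ell\sqrt s$, and we choose $\Lambda=s^{-1/4}$ and $D=44C_0n$. In (B) and (C) we have $|c^*|\le1/\varphi$, so $\kappa\lesssim\ell$, and we choose $\Lambda=2$ and $D=C'n\ell$ with a large constant $C'$. In all cases $D\lesssim s^{-5}$, and in each round the input triangles of depth greater than $D$ have total base length $O(\tau^2B)$. We discard their output tiles. As there are at most $1/\tau$ rounds, this uncovers area $O(\tau B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strips}]
Slice $Q$ by horizontal lines at spacing $s^6$, and take in each slice the largest axis-parallel rectangle of height $s^6$, if there is one. These are the cores of a family $\T_0$ of $O(s^{-5})$ strips of total width at most $s$, and they cover $Q$ up to area $O(s^7)$. Put $R_j=s^{(3j-4)/4}$ for $2\le j\le7$, so that
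\[
R_2=s^{1/2},\qquad R_{j+1}=s^{3/4}R_j,\qquad R_6=s^{7/2},\qquad R_7=s^{17/4}.
\]
For $j=1,\dots,7$ we construct $\T_j$ from $\T_{j-1}$ as follows.
\begin{enumerate}
\item Split each tile $(p,w,I)$ into the $M$ \emph{thin} tiles $(p+iw/M,w/M,I)$, $0\le i<M$, where $M=\lceil s^{-20}\rceil\,\#\T_{j-1}$.
\item If $2\le j\le6$, cut each window into as few intervals of length at most $R_{j+1}$ as possible.
\item If $j\le6$, cut each core that is not a triangle into two triangles by a diagonal. (The tiles of $\T_6$ will be triangles already.)
\item Apply Lemma~\ref{lem:triangle} to each triangle, after a translation and possibly a reflection of the $t$-axis. Use (A) with $R=1$ if $j=1$, (B) with $R=R_j$ if $2\le j\le6$, and (C) with $R=R_6$ if $j=7$.
\end{enumerate}
Then $\T_7$ is a family of $\exp(O(s^{-5}))$ strips packed in $Q$.

Let $B_j$ be the total base length of the triangles to which Lemma~\ref{lem:triangle} is applied at stage $j$. By Lemma~\ref{lem:triangle}(i),
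\[
B_1\lesssim s,\qquad B_2\lesssim s^{-1/4}B_1,\qquad B_{j+1}\lesssim\ell s^{-3/4}B_j\quad(2\le j\le5),\qquad B_7\lesssim\ell B_6.
\]
So $B_jR\lesssim\ell^5s^{5/4}$ at every stage $j\ge2$. Therefore the sum of the quantities $HR/n$ is $O(s^6)$ at stage $1$, and it is $O(\ell^6s^{6.15})=O(s^6)$ at the other stages. This proves (a).

A tile of $\T_j$ has length at least $\tau R_6=s^9$, and its core lies in the core of a thin tile, whose width is at most $s/M$. Hence each of its lines differs from a line of its predecessor in $\T_{j-1}$ by at most
\begin{equation}\label{eq:close}
O\bigl(s^{12}(1+|t|)/\#\T_{j-1}\bigr)\qquad\text{for all }t.
\end{equation}
In particular, all slopes are $O(s^{12})$. The tiles of $\T_7$ have length at most $R_7$ and width at most $s^{20}$, so (c) holds.

For $j\ge2$ let $E_j$ be the union of the tails of $\T_j$, and let $E_1$ be the part of the union of the tails of $\T_1$ with $|t|\ge2\sqrt s$. Lemma~\ref{lem:triangle}(iii) gives $\omega_1(E_1)\lesssim s^6$. Let $j\ge2$. Call a point $(t,y)$ of the tail of a tile of $\T_j$ \emph{remote} if $j=2$ and $|t|\ge2\sqrt s$, or if $j\ge3$ and $t$ is outside the window of the predecessor. Each vertical section of $E_{j-1}$ is a union of at most $\#\T_{j-1}$ intervals, and the remote points are within the vertical distance (\ref{eq:close}) of them. So the remote points have $\omega_1$-measure at most $\omega_1(E_{j-1})+O(s^{12})$.

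Any other point of the tail is at horizontal distance $O(R)$ from the base of the triangle that produced the tile. If $j=7$, it is also on the same side of the base as that triangle. Thus Lemma~\ref{lem:triangle}(iii) applies to these points, in a region where $\omega_R$ is comparable to area. We get $\omega_1(E_j)\le\omega_1(E_{j-1})+O(s^6)$, and (b) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Proof of Part (i)}

We use the elementary estimates $\Sarea(Z[\n,r])\le4\pi r$ and
\begin{equation}\label{eq:zones}
\Sarea\left(Z[\n,r]\cap Z[\n',r']\right)\lesssim\frac{rr'}{\sin\dist(\n,\n')}.
\end{equation}
The first two lemmas show that zones of small total width cannot cross almost orthogonally on a large set. We write $|\mu|$ for the total mass of a measure $\mu$.

\begin{Lemma}\label{lem:incidence}
Let $q>1$, $A\ge1$ and $r_j=q^{-j}$. Let $\mu,\mu'$ be finite measures on $\S^2$ such that $\mu(C[\x,r_j])\le M_j$ and $\mu'(C[\x,r_j])\le M_j'$ for all $\x$ and $0\le j\le k$. Then
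\[
(\mu\times\mu')\{(\n,\n'):|\langle\n,\n'\rangle|\le Ar_k\}\lesssim_A r_k\sqrt{q|\mu||\mu'|}\,\sum_{j=0}^k r_j^{-3/2}\sqrt{M_jM_j'}.
\]
\end{Lemma}

\begin{proof}
Let $\Pi_l$ be the projection to the spherical harmonics of degree $l$, and let $P_l$ be the Legendre polynomial. By the Funk--Hecke formula, the operator with kernel $g(\langle\x,\x'\rangle)$ acts on these harmonics as multiplication by $2\pi\int_{-1}^1gP_l$. We use the classical bounds
\[
|P_l(t)|\le1,\qquad|P_l'(t)|\le\tfrac12l(l+1),\qquad|P_l(t)|\lesssim(l+1)^{-1/2}(1-t^2)^{-1/4}
\]
for $|t|<1$; the last one is Bernstein's inequality \cite[Theorem 7.3.3]{Sz}.

Put $f_j(\x)=\mu(C[\x,r_j])/\Sarea(C[\x,r_j])$, and define $f_j'$ from $\mu'$ in the same way. Then $\|f_j\|_2^2\lesssim|\mu|M_jr_j^{-2}$. Moreover, $\Pi_lf_j=\beta_{j,l}\Pi_l\mu$, where $\beta_{j,l}$ is the mean of $P_l$ on $[\cos r_j,1]$. So $|\beta_{j,l}|\le1$, and $\beta_{j,l}\ge\frac34$ if $l+1\le1/r_j$. For $j<k$ let $L_j$ be the set of degrees with $q^{j-1}<l+1\le q^j$, and let $L_k$ be the set of degrees with $l+1>q^{k-1}$. Then
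\[
\sum_{l\in L_j}\|\Pi_lf_k\|_2^2\lesssim\|f_j\|_2^2\qquad(0\le j\le k),
\]
and likewise for $f_k'$. The quantity to be estimated is at most
\[
\iint_{|\langle\x,\x'\rangle|\le(A+2)r_k}f_k(\x)f_k'(\x')\,d\x\,d\x'=\sum_l\lambda_l\langle\Pi_lf_k,\Pi_lf_k'\rangle,
\]
where $|\lambda_l|\lesssim_Ar_k(l+1)^{-1/2}\le r_k\sqrt{qr_j}$ for $l\in L_j$. The Cauchy--Schwarz inequality on each $L_j$ completes the proof.
\end{proof}

\begin{Lemma}\label{lem:orthogonal}
Let $\eta>0$, let $h>0$ be small, and let $Z_i=Z[\n_i,d_i]$ be finitely many zones with $d_i\le h$. Let $U$ be the union of the sets $Z_i\cap Z_{i'}$ with $|\langle\n_i,\n_{i'}\rangle|\le h$. Then
\[
\Sarea(U)\lesssim_\eta h^{1/2-\eta}\sum_id_i.
\]
\end{Lemma}

\begin{proof}
Put $\Lambda=\sum d_i$, $N=\lceil1/\eta\rceil$, $q=h^{-1/N}$ and $r_j=q^{-j}$. Projecting dyadic subdivisions of the faces of a cube, we obtain nested partitions $\mathcal P_0,\dots,\mathcal P_N$ of $\S^2$ such that the cells of $\mathcal P_j$ have diameter $O(r_j)$ and each cap of radius $r_j$ meets $O(1)$ of them.

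We first modify the family. For each cell of $\mathcal P_N$, consider the sum of the $d_i$ with $\n_i$ in that cell. If it exceeds $h$, replace these zones by a single zone $Z[\n,O(h)]$ containing them, with $\n$ in the cell. If it is less than $h^3\Lambda$, delete these zones. The deleted zones have total area $O(h\Lambda)$. It is therefore enough to estimate $U$ for the new family, with the condition on the poles relaxed to $|\langle\n_i,\n_{i'}\rangle|\lesssim h$. The measure $\mu=\sum d_i\delta_{\n_i}$ of the new family satisfies $|\mu|\lesssim\Lambda$, and it gives mass $O(h)$ to each cell of $\mathcal P_N$.

The \emph{type} of a pole is the sequence $v=(v_0,\dots,v_N)$, where $v_N=h$ and, for $j<N$, $v_j$ is the largest power of $2$ not exceeding the mass of the cell of $\mathcal P_j$ containing the pole. There are $O_\eta(\log^N(1/h))$ types. Fix two types $v,v'$, and let $U_{v,v'}$ be the part of $U$ produced by pairs of poles of these types. Put $b_j=r_j^{-3/2}\sqrt{v_jv_j'}$, and choose $k$ for which $b_k$ is largest. In particular, $b_k\ge b_N=h^{-1/2}$.

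If $k=N$, let $\nu$ be the restriction of $\mu$ to the poles of type $v$. If $k<N$, let $\nu$ have one atom of mass $r_k$ in each cell of $\mathcal P_k$ that contains a pole of type $v$. In the latter case each of these cells has $\mu$-mass at least $v_k$. So in both cases
\[
|\nu|\lesssim\frac{\Lambda r_k}{v_k},\qquad\nu(C[\x,r_j])\lesssim\frac{v_jr_k}{v_k}\quad(0\le j\le k).
\]
Define $\nu'$ from $v'$ in the same way. The zones whose poles lie in one cell of $\mathcal P_k$ are contained in a zone $Z[\n,O(r_k)]$ with $\n$ in that cell. We apply (\ref{eq:zones}) to these larger zones if $k<N$, and to the zones $Z_i$ themselves if $k=N$. (If $r_k\gtrsim1$, the bound $O(r_k^2)$ for an intersection is trivial.) Together with Lemma~\ref{lem:incidence}, this gives
\[
\Sarea(U_{v,v'})\lesssim(\nu\times\nu')\{|\langle\n,\n'\rangle|\le O(r_k)\}\lesssim\sqrt q\,\Lambda\,b_k^{-2}\sum_{j\le k}b_j\le(N+1)h^{1/2-\eta/2}\Lambda.
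\]
Summing over all pairs of types proves the lemma.
\end{proof}

Now fix $0<\eta<\frac14$, let $m$ be large, and put $\varepsilon=(\log m)^{-4/5-\eta}$. Suppose for contradiction that there is a TS-packing of $m$ caps of radius $\rho$ with $m\rho^2\ge\pi-\varepsilon$. Then $\rho$ is comparable to $m^{-1/2}$, and $\rho\le\varepsilon$.

Following \cite{FeFe}, cut $\S^2$ along a free great circle that separates two caps. As long as some piece contains two caps, cut that piece along a free great circle separating them. Each cut adds one piece and at most four sides. We end with $m$ convex \emph{pieces}, each containing one cap, whose numbers of sides $k(P)$ satisfy $\sum k(P)\le4m$.

Let $P$ be a piece and $\cc$ the center of its cap. Project the open hemisphere about $\cc$ centrally to the tangent plane at $\cc$, and rescale so that the cap becomes the unit disk $D$. Let $P'$ be the image of the part of $P$ in this hemisphere. For a suitable constant $C_1$,
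\[
e(P):=\frac{\Sarea(P)}{\rho^2}+C_1\rho^2-4+\frac{k(P)-4}{2}\ \ge\ \area(P'\cap10D)-4+\frac{k(P)-4}{2},
\]
and our assumption gives
\begin{equation}\label{eq:excess}
\sum_Pe(P)\lesssim\varepsilon\rho^{-2}.
\end{equation}
If $P'\not\subseteq10D$, then $\area(P'\cap10D)\ge10$ and $e(P)>1$. Otherwise $P'$ is a polygon with $k=k(P)\ge3$ sides. If its exterior angles are $2\alpha_1,\dots,2\alpha_k$, then it contains a polygon circumscribed about $D$ of area $\sum\tan\alpha_i\ge k\tan\frac\pi k$. The number $k\tan\frac\pi k-4+\frac{k-4}2$ is $0$ for $k=4$, and it exceeds $0.1$ for all other $k\ge3$. Using the convexity of the tangent function, we conclude that $e(P)\ge0$ for every piece, and that
\begin{itemize}
\item[($*$)] if $e(P)\le0.1$, then $P'\subseteq10D$ is a quadrangle with angles $\frac\pi2+O(\sqrt{e(P)})$, whose Hausdorff distance from a square circumscribed about $D$ tends to $0$ as $e(P)\to0$.
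\end{itemize}

Next we show that every free great circle spends a fixed proportion of its length in one small set.

\begin{Lemma}\label{lem:waste}
There is a set $W\subset\S^2$ with $\Sarea(W)\lesssim\varepsilon$ such that $\Sarea(W\cap Z[\n,\rho])\gtrsim\rho$ whenever $\n$ is a pole of a free great circle.
\end{Lemma}

\begin{proof}
Let $K$ be a large absolute constant, and call a piece \emph{irregular} if $e(P)>1/K$. Since $\Sarea(P)\le\rho^2(e(P)+6)$, the irregular pieces have total area $O(\varepsilon)$ by (\ref{eq:excess}). Let $W_0$ and $W$ be the neighborhoods of their union of radius $K\rho$ and $(K+1)\rho$, respectively. A piece of diameter $d$ has perimeter $O(d)$. Its area is $\gtrsim\rho d$, because it is convex and contains a cap of radius $\rho$. Hence $\Sarea(W)\lesssim\varepsilon$.

Let $G$ be a free great circle and $\x\in G\setminus W_0$. Regard $G$ as the equator. Let $\theta$ be the longitude measured from $\x$, and let $y$ be the tangent of the latitude. We claim that if $K$ is large and $\rho$ is small, then there is a free great circle $G'$ with equation
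\[
y=g(\theta)=a\cos\theta+b\sin\theta,\qquad1.9\rho\le a\le2.1\rho,\quad|b|\le0.01.
\]
Otherwise, take a sequence of counterexamples with $K\to\infty$ and $\rho\to0$, project each to the tangent plane at $\x$, and magnify by $1/\rho$. By ($*$), a subsequence converges to a tiling of the plane by squares of side $2$. The side lines of the squares, and the limit of $G$, meet the interior of no inscribed disk. If two squares share a segment, then they share a full side, since otherwise a side line of one would cut the disk of the other. So the tiling is a square grid. Consecutive disks in a row touch, so only the grid lines avoid the interiors of all the disks. Thus the limit of $G$ is a grid line. The next parallel grid line is a limit of free great circles, which is a contradiction. This proves the claim.

Reversing the direction of $\theta$ if necessary, we have $g(\theta)=A\sin(\theta_1-\theta)$ with $0<\theta_1\le\frac\pi2$. Here $0<A\le0.02$ and $A=a/\sin\theta_1\lesssim\rho/\theta_1$. Therefore the interval $J=\{\theta\in[0,\theta_1]:\rho\le g(\theta)\le1.5\rho\}$ has length at least $\rho/(2A)\gtrsim\theta_1$.

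For $\theta\in J$, the point $\z=(\theta,g(\theta)/2)$ is at distance at least $0.49\rho$ from both $G$ and $G'$. Suppose that $\z$ lies in a piece which is not irregular. As $K$ is large, ($*$) shows that $\z$ is within distance $1.45\rho$ of the center $\cc$ of a cap. At the longitude of $\cc$ we have $0<g<1.6\rho$, while $\cc$ is at distance at least $\rho$ from both circles. So $\cc$ does not lie between them. One of the circles therefore separates $\cc$ from $\z$, and $\dist(\cc,\z)\ge1.49\rho$, which is impossible. Hence $\z$ lies in an irregular piece, and the point of $G$ with longitude $\theta$ lies in $W_0$.

We have shown that every point of $G\setminus W_0$ is an endpoint of an arc of $G$ in which $W_0$ has relative length $\gtrsim1$. By Vitali's covering lemma, the length of $G\setminus W_0$ is at most a constant times the length of $G\cap W_0$. So the latter is $\gtrsim1$. The meridian arcs of length $2\rho$ centered at the points of $G\cap W_0$ lie in $W\cap Z[\n,\rho]$, and the lemma follows.
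\end{proof}

We can now finish the proof of Part (i). By (\ref{eq:excess}), at least $m/2$ pieces have $e(P)\lesssim\varepsilon$. For each of them choose poles $\n,\n'$ of two adjacent sides. By ($*$), the cap of the piece lies in $Z[\n,12\rho]\cap Z[\n',12\rho]$, and
\[
|\langle\n,\n'\rangle|\le O(\sqrt\varepsilon+\rho^2)\le h:=C_2\sqrt\varepsilon
\]
with a constant $C_2\ge1$. Let $\nu$ be the measure obtained by placing mass $\rho^2$ at each of $\pm\n,\pm\n'$ for each of these pieces. Then $|\nu|\lesssim1$. If $d\ge\rho$, then the pieces that contribute to $\nu(C[\x,d])$ have their caps in $Z[\x,13d]$. Therefore
\begin{equation}\label{eq:frostman}
\nu(C[\x,d])\lesssim d\qquad(d\ge\rho).
\end{equation}

Put $u=A_\eta h^{1/2-\eta}$ with a large constant $A_\eta$. Call an atom $\n$ of $\nu$ \emph{heavy} if $\nu(C[\n,d])>ud$ for some $d\in[\rho,h]$. By Vitali's covering lemma, the heavy atoms are covered by caps $C[\n_i,3d_i]$ with $\rho\le d_i\le h$ and $\sum d_i\lesssim1/u$. If both chosen poles of a piece are heavy, then its cap lies in $Z[\n_i,15d_i]\cap Z[\n_{i'},15d_{i'}]$ for a pair with $|\langle\n_i,\n_{i'}\rangle|\le7h$. By Lemma~\ref{lem:orthogonal}, applied with $15h$, such caps have total area $O_\eta(1/A_\eta)$. For large $A_\eta$ there are thus at most $m/4$ of them. So the restriction $\nu_0$ of $\nu$ to the atoms that are not heavy satisfies $|\nu_0|\gtrsim1$.

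Let $F(\x)=\rho^{-1}\nu_0\{\n:\x\in Z[\n,\rho]\}$. Lemma~\ref{lem:waste} gives $\int_WF\gtrsim1$. On the other hand, by (\ref{eq:zones}) and the central symmetry of $\nu_0$,
\[
\int_{\S^2}F^2\lesssim\iint\frac{d\nu_0(\n)\,d\nu_0(\n')}{\rho+\dist(\n,\n')}\lesssim u\log\frac1\rho+\log\frac1h.
\]
Indeed, each dyadic range of distances between $\rho$ and $h$ contributes $O(u)$, as do the distances below $\rho$, and each range above $h$ contributes $O(1)$ by (\ref{eq:frostman}). The Cauchy--Schwarz inequality now yields
\[
1\lesssim\Sarea(W)\int_{\S^2}F^2\lesssim_\eta\varepsilon^{5/4-\eta}\log m+\varepsilon\log\frac1\varepsilon.
\]
Since $(\frac45+\eta)(\frac54-\eta)>1$, the right-hand side tends to $0$ as $m\to\infty$. This contradiction proves Part (i).

\subsection{Proof of Part (ii)}\label{subsec:construction}

Let $\rho$ be small, and define $s$ by $s^{-5}=c\log(1/\rho)$, where $c>0$ is a small constant. Projecting a subdivision of the boundary of a cube into squares, we obtain a centrally symmetric tiling of $\S^2$ by $O(s^{-2})$ convex quadrangles of diameter at most $s/3$. Choose one quadrangle from each antipodal pair, and project centrally to the tangent plane at one of its points. In this chart the pair corresponds to a convex polygon $Q\subseteq[-\frac s2,\frac s2]^2$, and lines correspond to great circles. The spherical metric is smooth and has coefficients $\delta_{ij}+O(t^2+y^2)$. Its area element is $(1+t^2+y^2)^{-3/2}dt\,dy\le d\omega_1$.

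Apply Lemma~\ref{lem:strips} to each $Q$ twice, the second time with the roles of $t$ and $y$ exchanged. We call the resulting strips \emph{horizontal} and \emph{vertical}, and we identify them with their centrally symmetric preimages on $\S^2$. Let $X$ be the set of points of $\S^2$ that lie in a horizontal core and in a vertical core, but in no tail from any chart. Summing (a) and (b) over the $O(s^{-2})$ charts gives $\Sarea(\S^2\setminus X)\lesssim s^4$.

For each strip, freeze the spherical metric at one point of its core. Select equally spaced lines of the strip, as many as it holds, at distance $2\rho(1+C_3s^4)$ in this Euclidean metric, where $C_3$ is a large constant. Let $\mathcal G$ be the family of all great circles selected in this way.

Consider also the boundary lines of all the strips, the lines that separate the cores from the tails, and the great circles at infinity of the charts. If $c$ is small, these are at most $\rho^{-1/2}$ great circles. Remove their closed $10\rho$-neighborhoods from $X$. The remaining set $X'$ still has area $4\pi-O(s^4)$.

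Let $\x\in X'$. The cap $C[\x,10\rho]$ lies in one horizontal and one vertical core of the same chart, and it meets no other core and no tail. Hence a cell of the arrangement $\mathcal G$ containing $\x$ is a parallelogram in that chart, bounded by two consecutive selected lines from each of the two strips. By (c), the metric varies on a core only by a factor $1+O(s^4)$. In the metric frozen at $\x$, both heights of the parallelogram are therefore $2\rho(1+C_3s^4)(1+O(s^4))$, and its angles are $\frac\pi2+O(s^2)$. A parallelogram with heights $h_1,h_2$ and angle $\alpha$ has area $h_1h_2/\sin\alpha$ and contains a disk of diameter $\min\{h_1,h_2\}$. So, if $C_3$ is large, the cell contains a cap of radius $\rho$, and its spherical area is $4\rho^2(1+O(s^4))$.

These cells cover $X'$, so their number is at least
\[
\frac{\pi}{\rho^2}\left(1-O\bigl((\log(1/\rho))^{-4/5}\bigr)\right).
\]
Place one cap of radius $\rho$ in each of them. All circles of $\mathcal G$ are free, and any two cells are separated by one of them, so we have a TS-packing. If $m\rho^2=\pi-C(\log m)^{-4/5}$ with $C$ large, then it has at least $m$ caps. This proves Part (ii).

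\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}

In this section constants may depend on $d$.

\subsection{Proof of Part (i)}

Apply Lemma~\ref{lem:strips} to $[-\frac s2,\frac s2]^2$, rescale the two axes, and let $s\to0$. We obtain the following planar statement. Given an axis-parallel rectangle and $M>0$, there are finitely many strips packed in the rectangle for which the slopes, the uncovered area, and the area of the union of the tails in $|t|\le M$ are as small as we wish.

In $\E^d$ with coordinates $(t_1,\dots,t_{d-1},y)$, consider \emph{slabs} $p(t)\le y\le p(t)+w$, where $p$ is affine and $w$ is constant. A window is now a box in the $t$-space, and cores and tails are defined as before. We claim that the same statement holds for the cube $[-a,a]^d$, with the tails measured in $[-M,M]^d$.

Start with the slab $|y|\le a$, with no restriction on $t$. Suppose that we have slabs whose functions $p$ and windows involve only $t_1,\dots,t_{i-1}$. For each of them, apply the planar statement to the rectangle $[-a,a]\times[0,w]$ in the coordinates $(t_i,\,y-p(t))$. A strip with window $I$ gives a new slab, whose window is the old one with the added condition $t_i\in I$. A point of the new tail with $t_i\in I$ lies in the old tail. By Fubini's theorem, the other points of the new tails in $[-M,M]^d$, and the newly uncovered points of the cube, have arbitrarily small volume. After $d-1$ steps the claim follows.

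Let $\zeta>0$. By Vitali's covering theorem, we can choose finitely many cubes in tangent hyperplanes of $\S^d$, each centered at the point of tangency, whose centrally symmetric preimages under central projection are disjoint and cover $\S^d$ up to volume $\zeta$. We take the cubes so small that on each of them the spherical and the Euclidean metric agree up to a factor $1+\zeta$. Apply the claim to each cube in each of the $d$ coordinate directions. If $M$ is large and the errors are small, then all slopes are at most $\zeta$, and the tails and the uncovered parts of the cubes have total spherical volume at most $\zeta$.

In each slab select parallel hyperplanes at Euclidean spacing $2\rho(1+\zeta)$, and let $\rho\to0$ with the slabs fixed. As in Subsection~\ref{subsec:construction}, all of $\S^d$ except volume $O(\zeta)$ is covered by cells of the resulting arrangement that are parallelotopes in a chart. Each of them has volume $(2\rho)^d(1+O(\zeta))$ and contains a cap of radius $\rho$. These caps form a TS-packing of density at least $\kappa_d2^{-d}-O(\zeta)$. Since $\zeta$ is arbitrary, Part (i) follows.

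\subsection{Proof of Part (ii)}

As $\kappa_3/8=\frac\pi6$, only the upper bound remains. Kert\'esz \cite{Ke} proved that a cube in $\E^3$ containing a TS-packing of $N$ balls of radius $\rho$ has volume at least $8N\rho^3$. Take a TS-packing of caps of radius $\rho$ in $\S^3$, and let $Q$ be one of the cubes chosen above. Central projection does not decrease distances, and it maps great spheres to planes. So the images of the caps lying in one of the two components of the preimage of $Q$ contain balls of radius $\rho$ that form a TS-packing in $Q$. By Kert\'esz's theorem, these caps cover a proportion at most $\frac\pi6+O(\zeta)$ of the component. The caps that lie in no such component have total volume at most $\zeta+o(1)$ as $\rho\to0$. Letting $\zeta\to0$ completes the proof.

\end{document}
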